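\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\xh}{\hat{\mathbf{x}}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\title[A renormalized energy for anyonic Schr\"odinger operators]{A Renormalized Energy for Anyonic and Aharonov-Bohm Schr\"odinger Operators in a Magnetic Field}
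\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correggi and Fermi constructed a one-parameter family of closed, semibounded quadratic forms for two anyons in an external magnetic field. We give a short proof of their theorem. The forms are defined with the help of a spectral parameter and a cut-off, and we identify them with an explicit energy which contains neither. Closedness then follows from Hardy's inequality on a small disc, and an improved lower bound from completing squares.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Identical particles in the plane can obey a statistics intermediate between those of bosons and fermions \cite{LM,Wi}. The relative motion of two such \emph{anyons} is that of a particle around an Aharonov-Bohm flux, restricted to even wave functions. In both models, adding a magnetic potential $\Sv$ leads to the expression
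\begin{equation}
H:=D^2,\qquad D:=\Pi+\Sv,\qquad \Pi:=-i\nabla+\Av,\qquad \Av:=\alpha\,\frac{\xv^\perp}{|\xv|^2},
\end{equation}
where $\alpha\in(0,1)$ and $(x,y)^\perp=(-y,x)$. Because of the singularity of $\Av$, it has many self-adjoint realizations.

For $\Sv=0$ these were classified in \cite{AT,DS}, and Correggi and Oddis \cite{CO} described the anyonic ones by quadratic forms. The main theorem of Correggi and Fermi \cite[Thm.~1.5]{CF} extends this description to a general $\Sv$. Forms of the same type have since been used for $p$-waves \cite{F}, several fluxes \cite{CF2} and Pauli operators \cite{BCF}.

These forms are written through a decomposition of the wave function that depends on a spectral parameter $\la$ and a cut-off $\chi$. In \cite{CF}, as in the later work \cite{F}, independence of $\la$ is checked by substituting one decomposition into another and showing that the resulting bulk and boundary terms cancel. Semiboundedness comes from estimating each term as $\la\to\infty$. For closedness, \cite{CF} refers to the argument of \cite{CO}, and the details for independence of $\chi$ are omitted.

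Our proof needs neither the comparison of two decompositions nor the large-$\la$ estimates. It has three ingredients:
\begin{itemize}
\item adding the divergence $\frac{\alpha}{r}\partial_r|\psi|^2$ to the energy density $|D\psi|^2$ makes the energy finite, and the result is exactly the form of \cite{CF} with $\beta=0$, whatever $\la$ and $\chi$ are;
\item the coefficient of the singularity can be estimated on an arbitrarily small disc, which gives semiboundedness and closedness together;
\item the explicit lower bound follows by completing squares.
\end{itemize}

Renormalizing an energy by a divergence is not a new idea. It goes back at least to Breitenlohner and Freedman \cite{BF}, and it underlies Warnick's twisted derivative $r^{-\alpha}\partial_r r^{\alpha}$ \cite{W}, which is the closest model for our formula. See \cite{K,BGHNS} for Sturm-Liouville operators and \cite{T} for point interactions. The Hardy inequality we use is that of Laptev and Weidl \cite{LW}. The contribution of this note is the identity \eqref{eq:main} and the resulting proof. The only outside input to Theorem~\ref{thm:main} is a list of standard formulas for Bessel functions.

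\subsection{The Friedrichs form and the defect function}

We use polar coordinates $(r,\theta)$ and write $\xh=\xv/r$, $S_r=\Sv\cdot\xh$ and $B_\rho=\{r<\rho\}$. The $L^2(\R^2)$ norm is $\|\cdot\|$, and the inner product is antilinear in its first entry. Derivatives of wave functions are taken in $\R^2\setminus\{0\}$. As in \cite{CF}, we always assume
\begin{equation}\label{eq:H1}
\Sv\in L^\infty_{\rm loc}(\R^2;\R^2),\qquad \nabla\cdot\Sv=0\ \text{ in the sense of distributions},
\end{equation}
so that $H=\Pi^2+2\Sv\cdot\Pi+\Sv^2$. The Friedrichs form domain $\FF$ is the closure of $\CC:=C_c^\infty(\R^2\setminus\{0\})$ in the norm $\|\phi\|_\FF^2:=\|D\phi\|^2+\|\phi\|^2$. The following description is a variant of \cite[Prop.~1.1]{CF}; we prove it below.

\begin{proposition}[Friedrichs form domain]\label{prop:F}
One has $\FF=\{\phi\in L^2 : D\phi\in L^2,\ \phi/r\in L^2\}$, and
\begin{equation}\label{eq:hardy}
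\|\phi/r\|\le C\|\phi\|_\FF\qquad\text{for all }\phi\in\FF .
\end{equation}
\end{proposition}

For $\la>0$, let $G(r):=\la^\alpha K_\alpha(\la r)$, where $K_\alpha$ is the modified Bessel function, and set
\[
F:=G'+\frac{\alpha}{r}G=-\la^{1+\alpha}K_{1-\alpha}(\la r),\qquad a:=2^{\alpha-1}\Gamma(\alpha),\qquad c_\alpha:=\frac{\pi^2}{\sin\pi\alpha}.
\]
Both $G$ and $F$ decay exponentially at infinity. Bessel's equation can be written in either of the forms
\begin{equation}\label{eq:bessel}
(\Pi^2+\la^2)G=0,\qquad \nabla\cdot(GF\,\xh)=F^2+\la^2G^2 .
\end{equation}
As $r\to0$ one has \cite[\S\S10.25--10.30]{NIST}
\begin{equation}\label{eq:asy}
G=a\,r^{-\alpha}+O(r^\alpha),\qquad F=O(r^{\alpha-1}),\qquad 2\pi r\,GF\to-c_\alpha\la^{2\alpha}.
\end{equation}
Finally, by \cite[6.521.3 and 6.576.4]{GR},
\begin{equation}\label{eq:int}
\|G\|^2=\alpha c_\alpha\la^{2\alpha-2},\qquad
2\int_{\R^2}|\Av|\,G^2=\pi\alpha\tan(\pi\alpha)\,c_\alpha\la^{2\alpha-1}\quad(\text{the latter for }\alpha<\tfrac12).
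\end{equation}

\subsection{Singular forms and the renormalized energy}

In this subsection we assume in addition that
\begin{equation}\label{eq:H2}
\int_{B_1}|\Sv\cdot\Av|\;r^{-2\alpha}\,d\xv<\infty .
\end{equation}
This is automatic for $\alpha<1/2$. For $\alpha\ge1/2$ it follows from the hypotheses of \cite{CF}, where $\Sv(0)=0$ and $\Sv$ is H\"older continuous near the origin with an exponent $\nu>2\alpha-1$.

A \emph{cut-off} is a function $\chi\in C_c^2(\R^2;[0,1])$ equal to $1$ on some disc $B_{r_1}$. If $\Sv$ is bounded, we also allow $\chi\equiv1$. Put $g:=\chi G$ and
\[
\DD:=\{\psi=\phi+qg:\ \phi\in\FF,\ q\in\mathbb{C}\}.
\]
The number $q$ is called the \emph{charge} of $\psi$. For $\beta\in\R$, the form introduced in \cite{CF} is
\begin{equation}\label{eq:Q}
Q^{(\beta)}[\psi]:=\|D\phi\|^2+\la^2\|\phi\|^2-\la^2\|\psi\|^2+2\Re\big(q\,\ell(\phi)\big)+\big(\beta+c_\alpha\la^{2\alpha}+\Xi\big)|q|^2,
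\end{equation}
where
\begin{align}
\ell(\phi)&:=2\ip{\Pi\phi}{(\Sv\chi-i\nabla\chi)G}+\ip{\phi}{(\Sv^2\chi+\Delta\chi)G},\label{eq:ell}\\
\Xi&:=\int_{\R^2}\xi\,d\xv,\qquad \xi:=(\Sv^2+2\Sv\cdot\Av)\,\chi^2G^2-\chi\,\nabla\cdot(G^2\nabla\chi).\label{eq:Xi}
\end{align}

We compare it with the \emph{renormalized energy} $\EE[\psi]:=\EE(\psi,\psi)$, defined by
\begin{equation}\label{eq:E}
\begin{gathered}
\EE(\psi_1,\psi_2):=\int_0^\infty\Big(\int_0^{2\pi}e(\psi_1,\psi_2)\,d\theta\Big)\,r\,dr,\\
e(\psi_1,\psi_2):=\overline{D\psi_1}\cdot D\psi_2+\frac{\alpha}{r}\,\partial_r\big(\overline{\psi_1}\psi_2\big).
\end{gathered}
\end{equation}
The angular integral is taken first; the radial one will turn out to converge absolutely.

For the lower bound, let $\alpha<1/2$, $s:=\|\Sv\|_\infty<\infty$ and $\eta>0$, and define
\begin{equation}\label{eq:f}
f_\eta(\la):=\la^{2\alpha}-\pi\alpha\tan(\pi\alpha)\,s\,\la^{2\alpha-1}-\frac{2\alpha}{\eta}\,s^2\la^{2\alpha-2}+\frac{\beta}{c_\alpha}.
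\end{equation}
This function is strictly increasing in $\la>0$. Its unique zero is the number $\la_*(\eta)$ of \cite{CF}. If $s=0$ and $\beta\ge0$ there is no zero, and we set $\la_*(\eta):=0$.

\begin{theorem}[The forms $Q^{(\beta)}$]\label{thm:main}
Let $\alpha\in(0,1)$, $\beta\in\R$, and assume \eqref{eq:H1} and \eqref{eq:H2}.
\begin{enumerate}[i)]
\item The form $Q^{(\beta)}$ is well defined on $\DD$. The space $\DD$, the charge and the form do not depend on $\la$ or $\chi$, and
\begin{equation}\label{eq:main}
Q^{(\beta)}[\psi]=\EE[\psi]+\beta|q|^2 .
\end{equation}
\item The form is closed and bounded from below on $\DD$, and also on the anyonic domain $\DD\cap L^2_{\rm even}(\R^2)$.
\item If $\Sv$ is bounded and $\alpha<1/2$, then for every nonzero $\psi\in\DD$
\begin{equation}\label{eq:lower}
\frac{Q^{(\beta)}[\psi]}{\|\psi\|^2}\ \ge\ -\max\big\{s,\la_*(\tfrac12)\big\}^2\ \ge\ -\Big(\inf_{\substack{\epsilon,\eta>0\\ \epsilon+2\eta<1}}\max\big\{s/\sqrt\epsilon,\ \la_*(\eta)\big\}\Big)^2 .
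\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{CF}]
The theorem contains all of \cite[Thm.~1.5]{CF}, whose lower bound is the last member of \eqref{eq:lower}. The middle member corresponds to taking $\epsilon=1$ and $\eta=1/2$ at the same time. Condition \eqref{eq:H2} is the relaxation suggested in a footnote to \cite[Rem.~1.7]{CF}.
\end{remark}

Let $H^{(\beta)}$ be the self-adjoint operator in $L^2(\R^2)$ associated with $Q^{(\beta)}$, and let $\avg{f}(r)$ denote the mean of $f$ over $\partial B_r$. Identity \eqref{eq:main} also yields the description of $H^{(\beta)}$ in \cite[Cor.~1.10]{CF}.

\begin{corollary}[The operators $H^{(\beta)}$]\label{cor:op}
Under the same assumptions, $H^{(\beta)}$ extends $H\restriction\CC$. It acts as $H$ on the set of all $\psi=\phi+qg\in\DD$ such that $H\psi\in L^2$ and
\begin{equation}\label{eq:bc}
\big(\beta+c_\alpha\la^{2\alpha}\big)\,q=2^\alpha\pi\,\Gamma(\alpha)\lim_{r\to0}\frac{\alpha\avg{\phi}+r\,\partial_r\avg{\phi}}{r^\alpha}.
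\end{equation}
If $\Sv$ is odd, $L^2_{\rm even}$ reduces $H^{(\beta)}$. If $\Sv$ is odd and bounded, the even parts of the $H^{(\beta)}$ and of the Friedrichs extension are all the self-adjoint extensions of $H\restriction(\CC\cap L^2_{\rm even})$ in $L^2_{\rm even}$.
\end{corollary}

\begin{remark}[Parity]
Oddness of $\Sv$ is not mentioned in \cite[Cor.~1.10]{CF}, but it is needed for $H$ to map even functions to even functions. Theorem~\ref{thm:main} requires no parity assumption.
\end{remark}

\subsection{Potentials with a discontinuity at the origin}

The companion result \cite[Thm.~1.15]{CF} concerns potentials whose angular component has a limit $\sigma\neq0$ at the origin. For $\alpha<1/2$ it is contained in Theorem~\ref{thm:main}. For $\alpha\ge1/2$ condition \eqref{eq:H2} fails, and \cite{CF} multiplies the defect function by
\[
\zeta(r):=1+\sigma r\log r\quad(\alpha=\tfrac12),\qquad \zeta(r):=1+\frac{2\alpha\sigma}{1-2\alpha}\,r\quad(\alpha>\tfrac12).
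\]
Our proof covers this case with one more counterterm.

\begin{theorem}[The forms for discontinuous $\Sv$]\label{thm:disc}
Let $\alpha\in[1/2,1)$ and $\beta\in\R$. Assume \eqref{eq:H1}, and that $\Sv\cdot\xh^\perp=\sigma+O(r^\nu)$ as $r\to0$ for some $\nu>2\alpha-1$. Take a compactly supported cut-off $\chi$ and replace it by $\chi\zeta$ in $g$ and in \eqref{eq:ell}--\eqref{eq:Xi}. Then items i) and ii) of Theorem~\ref{thm:main} hold, with \eqref{eq:main} replaced by
\begin{equation}\label{eq:main2}
Q^{(\beta)}[\psi]=\lim_{\rho\to0}\Big(\int_{r>\rho}e(\psi,\psi)\,d\xv+2\pi a^2\rho^{1-2\alpha}\zeta(\rho)\zeta'(\rho)\,|q|^2\Big)+\beta|q|^2 .
\end{equation}
\end{theorem}

\section{Proofs}

The proof of Theorem~\ref{thm:main} is contained in \S\ref{sec:F} and \S\ref{sec:main}. The last two subsections treat Corollary~\ref{cor:op} and Theorem~\ref{thm:disc}.

\subsection{The Friedrichs form}\label{sec:F}

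\begin{proof}[Proof of Proposition~\ref{prop:F}]
The angular component of $\Pi$ is $r^{-1}(-i\partial_\theta+\alpha)$. Expanding $\phi\in\CC$ in a Fourier series on each circle gives
\[
\min\{\alpha,1-\alpha\}\,\|\phi/r\|_{L^2(B_1)}\le\|\Pi\phi\|_{L^2(B_1)}\le\|D\phi\|+\|\Sv\|_{L^\infty(B_1)}\|\phi\| .
\]
By density, this proves \eqref{eq:hardy} and one inclusion.

Conversely, let $\phi$, $D\phi$ and $\phi/r$ be in $L^2$. Choose $\omega_n\in\CC$ with $0\le\omega_n\le1$, $|\nabla\omega_n|\le C/r$, and $\omega_n=1$ for $1/n\le r\le n$. Then $\|\omega_n\phi-\phi\|_\FF\to0$ by dominated convergence. Each $\omega_n\phi$ is an $H^1$ function with compact support in $\R^2\setminus\{0\}$, so mollification shows that it lies in $\FF$.
\end{proof}

\subsection{The singular forms}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\textsl{i)} Since $g/r\notin L^2$, we have $g\notin\FF$, so the decomposition $\psi=\phi+qg$ is unique. By \eqref{eq:asy}, the difference of two choices of $g$ is $O(r^\alpha)$ at the origin, with gradient $O(r^{\alpha-1})$. It therefore lies in $\FF$ by Proposition~\ref{prop:F}. Hence $\DD$ and $q$ do not depend on $\la$ or $\chi$. The functional $\ell$ is bounded on $\FF$, because $\Pi\phi=D\phi-\Sv\phi$ and $\Sv$ is bounded on the support of $\chi$. The function $\xi$ is integrable by \eqref{eq:H2}. So $Q^{(\beta)}$ is well defined.

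It remains to prove \eqref{eq:main}, whose right side involves neither $\la$ nor $\chi$. We use two facts about the density $e$. First, $\partial_r$ may be replaced by $\partial_r+iS_r=i\,\xh\cdot D$ in the product rule for $\partial_r(\overline{\psi_1}\psi_2)$, so
\begin{equation}\label{eq:point}
|e(\psi_1,\psi_2)|\le\big(|D\psi_1|+|\psi_1|/r\big)\big(|D\psi_2|+|\psi_2|/r\big).
\end{equation}
Second, the added term integrates to zero if one entry is a test function:
\begin{equation}\label{eq:test}
\EE(\phi,\psi)=\ip{D\phi}{D\psi}=\ip{H\phi}{\psi}\qquad(\phi\in\CC,\ \psi\in\DD).
\end{equation}
We now evaluate the three terms of $\EE[\phi+qg]$.

\smallskip
\emph{The regular term.} By \eqref{eq:point} and \eqref{eq:hardy}, $\EE$ is continuous on $\FF\times\FF$. Thus \eqref{eq:test} gives, by density,
\begin{equation}\label{eq:A}
\EE[\phi]=\|D\phi\|^2\qquad(\phi\in\FF).
\end{equation}

\emph{The mixed term.} The functional $\phi\mapsto\EE(\phi,g)$ is bounded on $\FF$. Outside $B_{r_1}$ this follows from \eqref{eq:point}. Inside, $g=G$ is radial and
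\begin{equation}\label{eq:mixed}
e(\phi,g)=\Big(\partial_r\overline\phi+\frac\alpha r\,\overline\phi\Big)F+\overline{\Pi\phi}\cdot\Sv G+\overline\phi\,\Sv\cdot DG+\frac{i\alpha}{r^2}\,G\,\partial_\theta\overline\phi .
\end{equation}
The last term has zero integral over almost every circle. The others are at most $C(|D\phi|+|\phi|/r)(r^{\alpha-1}+r^{-\alpha})$ in modulus, and the second factor is in $L^2(B_{r_1})$. This proves boundedness.

It is therefore enough to compute $\EE(\phi,g)$ for $\phi\in\CC$, where it equals $\ip{\chi H\phi}{G}$ by \eqref{eq:test}. The Leibniz rule gives
\[
\chi H\phi=\Pi^2(\chi\phi)+2(\Sv\chi+i\nabla\chi)\cdot\Pi\phi+(\Sv^2\chi+\Delta\chi)\phi .
\]
Pairing with $G$ and using $\Pi^2G=-\la^2G$, we obtain
\begin{equation}\label{eq:B}
\EE(\phi,g)=\ell(\phi)-\la^2\ip{\phi}{g}\qquad(\phi\in\FF).
\end{equation}

\emph{The singular term.} Let $\mathbf V:=\nabla g+\frac\alpha r\,g\,\xh=\chi F\xh+G\nabla\chi$, which is in $L^2$. Since $g$ is real and $|\Av|=\alpha/r$,
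\[
e(g,g)=|\mathbf V|^2+(\Sv^2+2\Sv\cdot\Av)\,g^2 .
\]
This is integrable by \eqref{eq:H2}. The second equation in \eqref{eq:bessel} gives
\[
\nabla\cdot(g\mathbf V)=|\mathbf V|^2+\la^2g^2+\chi\,\nabla\cdot(G^2\nabla\chi).
\]
Hence $e(g,g)+\la^2g^2=\xi+\nabla\cdot(g\mathbf V)$, and for small $\rho$
\begin{equation}\label{eq:flux}
\int_{r>\rho}\big(e(g,g)+\la^2g^2-\xi\big)\,d\xv=-2\pi\rho\,(g\,\mathbf V\cdot\xh)(\rho).
\end{equation}
The right side equals $-2\pi\rho\,G(\rho)F(\rho)$. Letting $\rho\to0$ and using \eqref{eq:asy}, we get
\begin{equation}\label{eq:C}
\EE[g]=c_\alpha\la^{2\alpha}+\Xi-\la^2\|g\|^2 .
\end{equation}

Since $2\Re\big(q\ip{\phi}{g}\big)+|q|^2\|g\|^2=\|\psi\|^2-\|\phi\|^2$, the identities \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} add up to \eqref{eq:main}.

\medskip
\textsl{ii)} Fix $\chi$ and take $\la=1$. As $\ell$ is bounded, \eqref{eq:Q} gives a constant $M>0$ with
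\[
Q^{(\beta)}[\psi]+\|\psi\|^2\ge\tfrac12\|\phi\|_\FF^2-M|q|^2 .
\]
For small $\rho$ we have $\|g\|_{L^2(B_\rho)}\ge c\rho^{1-\alpha}$ with $c>0$, while $\|\phi\|_{L^2(B_\rho)}\le C\rho\|\phi\|_\FF$ by \eqref{eq:hardy}. Taking the $L^2(B_\rho)$ norm of $qg=\psi-\phi$, we find
\begin{equation}\label{eq:charge}
|q|\le C\rho^{\alpha}\|\phi\|_\FF+C\rho^{\alpha-1}\|\psi\| .
\end{equation}
Choose $\rho$ so small that $(M+1)|q|^2\le\frac14\|\phi\|_\FF^2+N\|\psi\|^2$ for some constant $N$. Then
\[
\tfrac14\|\phi\|_\FF^2+|q|^2\ \le\ Q^{(\beta)}[\psi]+(N+1)\|\psi\|^2\ \le\ C\big(\|\phi\|_\FF^2+|q|^2\big),
\]
the upper bound being immediate from \eqref{eq:Q}. So the form is bounded from below, and its form norm is equivalent to the complete norm of $\FF\oplus\mathbb{C}$. Hence it is closed. Both properties pass to the restriction to the closed subspace $L^2_{\rm even}$.

\medskip
\textsl{iii)} By \textsl{i)}, we may take $\chi\equiv1$ and any $\la>0$. With $v:=\Sv\phi$ and $w:=q\Sv G$, we have $2\Re(q\ell(\phi))=4\Re\ip{D\phi}{w}-2\Re\ip{v}{w}$. Completing squares in \eqref{eq:Q} gives
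\begin{multline*}
Q^{(\beta)}[\psi]+\la^2\|\psi\|^2=\|D\phi+2w\|^2+\|v-w\|^2+\la^2\|\phi\|^2-\|v\|^2\\
+\Big(\beta+c_\alpha\la^{2\alpha}+2\int_{\R^2}\Sv\cdot\Av\,G^2-4\|\Sv G\|^2\Big)|q|^2 .
\end{multline*}
Drop the first two terms and use $|\Sv|\le s$ and \eqref{eq:int}. The right side is then at least
\[
(\la^2-s^2)\|\phi\|^2+c_\alpha f_{1/2}(\la)\,|q|^2,
\]
which is nonnegative for $\la>\max\{s,\la_*(1/2)\}$. This proves the first inequality in \eqref{eq:lower}. For the second, note that $\epsilon<1$ and $\eta<1/2$ in the infimum. Thus $s/\sqrt\epsilon\ge s$ and $f_\eta\le f_{1/2}$, and the latter gives $\la_*(\eta)\ge\la_*(1/2)$.
\end{proof}

\subsection{The associated operators}

\begin{proof}[Proof of Corollary~\ref{cor:op}]
Let $\MM:=\{\psi\in\DD: H\psi\in L^2\}$. By \eqref{eq:test}, $H^{(\beta)}$ is a restriction of $H\restriction\MM$. Fix $\psi=\phi+qg\in\MM$. Away from the origin $\Delta\psi\in L^2_{\rm loc}$, so $\psi\in H^2_{\rm loc}$ there. Since
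\[
e(g,\psi)-gH\psi=\nabla\cdot\Big(g\Big(iD\psi+\frac\alpha r\,\psi\,\xh\Big)\Big),
\]
we have, for almost every small $\rho$,
\[
\int_{r>\rho}\big(e(g,\psi)-gH\psi\big)\,d\xv=-2\pi\rho\,G\,\Big(\partial_r\avg{\psi}+\frac{\alpha}{r}\avg{\psi}+i\avg{S_r\psi}\Big)\Big|_{r=\rho}.
\]
By \eqref{eq:H1}, $\avg{S_r}=0$ almost everywhere, so $\avg{S_r\psi}=\avg{S_r\phi}$ near the origin. This is bounded, because $2\pi\avg{|\phi|^2}\le\int r^{-1}\big|\partial_r|\phi|^2\big|\,d\xv\le2\|\phi/r\|\,\|D\phi\|$. Its contribution is therefore $O(\rho^{1-\alpha})$. The other terms are continuous in $\rho$, and the left side converges as $\rho\to0$. So the limit
\[
\tau(\psi):=2\pi a\lim_{r\to0}r^{1-\alpha}\Big(\partial_r+\frac\alpha r\Big)\avg{\psi}
\]
exists, and $\EE(g,\psi)=\ip{g}{H\psi}-\tau(\psi)$. Extending \eqref{eq:test} to first entries in $\FF$ by density, we obtain
\begin{equation}\label{eq:green}
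\EE(\psi_1,\psi)=\ip{\psi_1}{H\psi}-\overline{q_1}\,\tau(\psi)
\end{equation}
for all $\psi_1\in\DD$ with charge $q_1$. In view of \eqref{eq:main}, $\dom H^{(\beta)}=\{\psi\in\MM:\tau(\psi)=\beta q\}$. This set contains $\CC$, and by \eqref{eq:asy} the condition $\tau(\psi)=\beta q$ is \eqref{eq:bc}.

If $\Sv$ is odd, $\EE$ and $q$ are invariant under $\xv\mapsto-\xv$, so $L^2_{\rm even}$ reduces $H^{(\beta)}$. Suppose that $\Sv$ is also bounded. We work in $L^2_{\rm even}$ and let $T:=H\restriction(\CC\cap L^2_{\rm even})$. To find its deficiency indices we follow \cite{CF} and use two known facts:
\begin{itemize}
\item the deficiency spaces of $\Pi^2\restriction\CC$ are spanned by one function of angular momentum $0$ and one of angular momentum $-1$ \cite{AT,DS};
\item a symmetric perturbation of relative bound less than $1$ does not change the deficiency indices of a symmetric operator \cite[Ch.~4]{BS}.
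\end{itemize}
Since $\|\Pi\phi\|^2\le\|\phi\|\,\|\Pi^2\phi\|$ on $\CC$, the perturbation $2\Sv\cdot\Pi+\Sv^2$ has relative bound $0$. Hence $T$ has indices $(1,1)$.

The domains of the two distinct extensions $H^{(0)}$ and $H^{(1)}$ therefore span $\dom T^*$, which is thus contained in $\MM$. By \eqref{eq:green}, on the domain of any self-adjoint extension of $T$ we have $\overline{q_1}\,\tau(\psi)=\overline{\tau(\psi_1)}\,q$. So either $q=0$ on that domain, or $\tau=\beta q$ on it for some $\beta\in\R$. The extension is then contained in, and hence equal to, the Friedrichs extension or $H^{(\beta)}$, respectively.
\end{proof}

\subsection{Discontinuous potentials}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Now $g=\chi\zeta G$. Near the origin, $\zeta-1$, $r\zeta'$ and $r^2\Delta\zeta$ are $O(r|\log r|)$. Hence $\chi(\zeta-1)G\in\FF$, so $\DD$ and $q$ are unchanged. Also $G\nabla(\chi\zeta)$ and $rG\Delta(\chi\zeta)$ are in $L^2$, so $\ell$ is still bounded on $\FF$, by \eqref{eq:hardy}. The function $\zeta$ solves $\zeta''+(1-2\alpha)\zeta'/r=2\alpha\sigma/r$. Therefore, near the origin,
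\[
\xi=\Sv^2\zeta^2G^2+\frac{2\alpha}{r}\,\zeta\,\big(\zeta\,\Sv\cdot\xh^\perp-\sigma\big)G^2-2\zeta\zeta'GF .
\]
This is integrable because $\nu>2\alpha-1$, and the form is well defined.

In \eqref{eq:mixed}, $G$ becomes $\zeta G$ and $F$ becomes $\zeta F+\zeta'G$. The functions $\zeta F+\zeta'G$, $\zeta G$ and $rD(\zeta G)$ are square integrable near the origin. So the proofs of \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:flux} are unchanged. By \eqref{eq:asy}, the right side of \eqref{eq:flux} is now
\[
-2\pi\rho\,\big(\zeta^2GF+\zeta\zeta'G^2\big)(\rho)=c_\alpha\la^{2\alpha}-2\pi a^2\rho^{1-2\alpha}\zeta(\rho)\zeta'(\rho)+o(1).
\]
Adding the three terms gives \eqref{eq:main2}, and with it the independence of $\la$ and $\chi$. The proof of item \textsl{ii)} used only the boundedness of $\ell$, inequality \eqref{eq:hardy} and the behaviour $g\sim a\,r^{-\alpha}$ at the origin, so it applies as it stands.
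\end{proof}

\end{document}
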